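\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mF}{\mathcal F}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\fcd}{\mathrm{cd}_{\mF}}
\newcommand{\fgd}{\mathrm{gd}_{\mF}}
\newcommand{\pcd}{\mathrm{cd}_{\mP}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\EFG}{E_{\mF}G}
\newcommand{\Hom}{\operatorname{Hom}}

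\begin{document}

\title[Bredon dimension without rigidity or finiteness]{Bredon dimension of simple complexes of groups without rigidity or finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrosyan and Prytu{\l}a computed the Bredon cohomological dimension $d$ of the fundamental group of a rigid simple complex of groups over a finite poset, when the development is a classifying space. We prove their formula without rigidity, and extend it to posets of any cardinality whose blocks satisfy the ascending chain condition. With no thinness assumption, we realise $d$ by a classifying space with a strict fundamental domain whenever $d\neq 2$. The formula generalises to all classifying spaces that satisfy the chain condition, cocompact or not. Each such space of finite dimension deformation retracts equivariantly onto a subpolyhedron of dimension at most $\max\{d,3\}$. A second formula applies to posets with no chain condition, and examples mark the limits of these results.
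\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

When a group acts on a classifying space with a strict fundamental domain, one expects to read the dimension of the group from that domain. For Coxeter groups this goes back to Bestvina \cite{Be}. Degrijse and Mart\'inez-P\'erez \cite{DMP} gave a formula for the Bredon cohomological dimension of any group with a cocompact classifying space for proper actions. Petrosyan and Prytu{\l}a extended Bestvina's construction to simple complexes of finite groups \cite{PP1}, and then allowed infinite local groups \cite{PP2}.

The main theorem of \cite{PP2} computes the dimension from the \emph{blocks} of the underlying poset. It assumes that the poset is finite and that the complex of groups is \emph{rigid}, meaning that no local group properly contains one of its conjugates. Theorem~1.6 of the same paper assumes instead that the complex is \emph{thin}, meaning that no structure map between distinct elements is onto. It also provides a classifying space of minimal dimension, apart from an exception in dimension two.

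We replace rigidity, thinness and finiteness by one chain condition, which every finite poset satisfies. The point is to order the pieces of the development by adjacency, instead of ordering their stabilisers up to conjugacy. This makes sense for any action. It also lets us find a model of minimal dimension inside a given one. The classical spines of Ash \cite{Ash} and Harer \cite{Ha} depend on the geometry of particular spaces (see also \cite{La}), and \cite[Question~10.1]{PP2} asks for spines in the thin cocompact case. Our construction requires neither cocompactness, nor local finiteness, nor properness.

\subsection*{Statement of results}

Let $G(\mQ)$ be a strictly developable simple complex of groups over a poset $\mQ$ of any cardinality. We regard the local groups $P_J$ as subgroups of the fundamental group $G$, so that $P_J\leqslant P_T$ when $J\leqslant T$. Let $\mF$ be the family they generate, let $K=|\mQ|$, and let $X=D(K,G(\mQ))$ be the standard development.

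A \emph{block} of $\mQ$ is a class of the equivalence relation generated by the pairs $J\leqslant T$ with $P_J=P_T$. For a block $C$, let $K_C$ be the realisation of $\{V\mid V\geqslant J\text{ for some }J\in C\}$, and let $K_{>C}$ be the realisation of this set with $C$ removed. For distinct blocks write $C\prec C'$ if some element of $C$ lies below some element of $C'$. We call $G(\mQ)$ \emph{noetherian} if there is no infinite sequence $C_0\prec C_1\prec\cdots$. This is automatic when $\mQ$ is finite.

A \emph{spine} of a simplicial $G$-complex is a $G$-subcomplex of an invariant subdivision which is an equivariant strong deformation retract.

\begin{theorem}\label{thm:main}
Suppose that $G(\mQ)$ is noetherian and that $X$ is a model for $\EFG$. Put $d=\fcd G$.
\begin{enumerate}[(i)]
\item We have
\[d=\sup\{n\mid H^n(K_C,K_{>C};A)\neq0\text{ for some block $C$ and abelian group $A$}\}.\]
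If $\mQ$ is finite, it suffices to take $A=\Z$.
\item If $d<\infty$, there is a model for $\EFG$ with a strict fundamental domain, of dimension $d$ if $d\neq2$ and of dimension at most $3$ if $d=2$. If $\dim K<\infty$, it can be chosen to be a spine of $X$. In particular, it can be chosen cocompact when $\mQ$ is finite.
\end{enumerate}
\end{theorem}

For finite $\mQ$, part (i) is the formula of \cite[Theorem~1.1]{PP2} with the rigidity hypothesis deleted. Thus that hypothesis is unnecessary, contrary to a remark in the introduction of \cite{PP2}; see, however, Remark~\ref{rem:BS}. Part (ii) gives the dimension bound of \cite[Theorem~1.6]{PP2} without thinness.

The strict fundamental domain can be dropped as well. A \emph{block} of a $G$-complex is a path component of the set of points with a given stabiliser. In Section~\ref{sec:blocks} we define noetherian $G$-complexes, and the cohomological dimension $\cd C$ of a block relative to its frontier.

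\begin{theorem}[Theorems~\ref{thm:formula} and~\ref{thm:spine}]\label{thm:general}
Let $G$ be a group, $\mF$ a family of subgroups, and $X$ a noetherian simplicial model for $\EFG$. Then
\[\fcd G=\sup\{\cd C\mid C\text{ is a block of }X\}.\]
If $\dim X<\infty$, then $X$ has a spine of dimension at most $\max\{\fcd G,3\}$.
\end{theorem}

\begin{corollary}\label{cor:manifold}
Let a discrete group $G$ act smoothly and properly on a manifold $M$ in which every finite subgroup has contractible fixed set. If $\ucd G\geqslant3$, then $M$ has a spine of dimension $\ucd G$.
\end{corollary}

Here $G$ need not be finitely generated. It can be any discrete group of isometries of a symmetric space of non-compact type with $\ucd G\geqslant 3$.

Without the chain condition the block formula fails (Example~\ref{ex:directed}), but there is a substitute. Let $\mP$ be the set of local groups of $G(\mQ)$, ordered by inclusion in $G$. A \emph{$\mP$-module} is a contravariant functor $M$ from $\mP$ to abelian groups. It defines cohomology groups $H^*(K;M)$, in which a cochain takes on the simplex $J_0<\dots<J_n$ a value in $M(P_{J_0})$. Put
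\[\pcd K=\sup\{n\mid H^n(K;M)\neq0\text{ for some }M\}.\]
If $J\mapsto P_J$ is an isomorphism of posets, then $H^n(K;M)=\varprojlim^n M$, and $\pcd K$ is the usual cohomological dimension of $\mQ$.

\begin{theorem}\label{thm:poset}
Let $G(\mQ)$ be any strictly developable simple complex of groups whose standard development is a model for $\EFG$. Then $\fcd G\leqslant\pcd K$. Equality holds whenever $\pcd K<\infty$, and in particular whenever $\dim K<\infty$.
\end{theorem}

One might hope that this equality always holds, and that every model for $\EFG$ has a spine of dimension $\fgd G$. Both statements are false, the second for two independent reasons.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[(i)]
\item There is a thin complex of finite groups as in Theorem~\ref{thm:poset}, over a countable poset, with $\fcd G=1$ and $\pcd K=\infty$.
\item For each $k\geqslant1$ there are $G$ and $\mF$ with $\fcd G=\fgd G=k$, and a cocompact model for $\EFG$ with no spine of dimension $k$.
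\item There is a right-angled Coxeter group $W$ with a cocompact $2$-dimensional model for $\underline EW$, and with a model that has a compact strict fundamental domain but no spine of dimension less than $3$.
\end{enumerate}
\end{theorem}

\subsection*{Organisation}

Section~\ref{sec:blocks} introduces blocks of a $G$-complex and proves the general formula. Section~\ref{sec:spines} constructs spines. In Section~\ref{sec:scog} we specialise to simple complexes of groups, and in Section~\ref{sec:main} we prove Theorems~\ref{thm:main} and~\ref{thm:poset}. Section~\ref{sec:examples} contains the proofs of Corollary~\ref{cor:manifold} and Theorem~\ref{thm:sharp}. Section~\ref{sec:questions} lists the cases left open.

\section{Blocks and Bredon cohomology}\label{sec:blocks}

\subsection{Classifying spaces}

A \emph{$G$-complex} is a simplicial complex with the weak topology and a simplicial $G$-action, such that the stabiliser $G_\sigma$ of each simplex $\sigma$ fixes it pointwise. We orient simplices $G$-invariantly and regard the complex as the disjoint union of its open simplices. Subdivisions are $G$-invariant and cut each simplex into finitely many pieces.

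Families of subgroups are closed under conjugation and passage to subgroups. A \emph{model} for $\EFG$ is a $G$-CW-complex $X$ with stabilisers in $\mF$ such that $X^L$ is contractible for every $L\in\mF$. The least dimension of a model is $\fgd G$. By the equivariant Whitehead theorem, a $G$-subcomplex of a subdivided model is a spine if and only if it is itself a model.

A \emph{coefficient system} $N$ is a contravariant functor from the category of orbits $G/L$, $L\in\mF$, to abelian groups. The Bredon cochain groups of a $G$-complex $X$ are
\[C^n_\mF(X;N)=\prod_\sigma N(G/G_\sigma),\]
where $\sigma$ runs over orbit representatives of $n$-simplices. A face $g\tau$ of $\sigma$ contributes to the coboundary through the map
\begin{equation}\label{eq:face}
G/G_\sigma\to G/G_\tau,\qquad xG_\sigma\mapsto xgG_\tau .
\end{equation}
If $X$ is a model, then $\fcd G=\sup\{n\mid H^n_\mF(X;N)\ne0\text{ for some }N\}$. Hence every model has dimension at least $\fcd G$. Also, $\fcd G=0$ if and only if $G\in\mF$. See \cite{Lu,Fl} for these facts. For the family of finite subgroups we write $\underline EG$ and $\ucd G$.

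\subsection{Blocks}

\begin{definition}
A \emph{block} of a $G$-complex is a class of the equivalence relation on simplices generated by the pairs $(\tau,\sigma)$ in which $\tau$ is a face of $\sigma$ and $G_\tau=G_\sigma$. For distinct blocks write $C\prec C'$ if a simplex of $C$ has a face in $C'$. The complex is \emph{noetherian} if there is no infinite sequence $C_0\prec C_1\prec\cdots$.
\end{definition}

Write $G_C$ for the common stabiliser of the simplices of $C$. As a subspace, $C$ is a path component of $\{x\mid G_x=G_C\}$, so subdivision changes neither the blocks nor the relation $\prec$. If $C\prec C'$ then $G_C\lneq G_{C'}$. It follows that a $G$-subcomplex of a noetherian complex is noetherian.

If $U=B'\smallsetminus B$ is a difference of subcomplexes $B\subseteq B'$, we write $S_*(U)$ for the simplicial chain complex of $(B',B)$. Its basis is the set of simplices of $U$, and it depends only on $U$. Every block $C$ is such a difference. The group $W_C=\{g\in G\mid gC=C\}/G_C$ permutes the simplices of $C$ freely, so $S_*(C)$ is a complex of free $\Z W_C$-modules. Define
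\[\cd C=\sup\{n\mid H^n(\Hom_{W_C}(S_*(C),A))\neq0\text{ for some $\Z W_C$-module }A\},\]
where $\sup\emptyset=-\infty$.

In a noetherian complex $X$, each block has an ordinal \emph{height}, given recursively by $h(C)=\sup\{h(C')+1\mid C\prec C'\}$, with maximal blocks of height $0$. Let $X_\alpha$ be the union of the blocks of height less than $\alpha$. These are $G$-subcomplexes which exhaust $X$, and at limit ordinals they are the unions of their predecessors. Blocks of equal height are not related by $\prec$.

\begin{lemma}\label{lem:filter}
Let $B\subseteq B'$ be subcomplexes, not necessarily invariant, of a noetherian $G$-complex. If $H_k(S_*(C\cap B'\smallsetminus B))=0$ for every block $C$, then $H_k(B',B)=0$.
\end{lemma}

\begin{proof}
Filter $S_*(B'\smallsetminus B)$ by the subcomplexes $S_*(X_\alpha\cap B'\smallsetminus B)$. Each successive quotient is a direct sum of complexes $S_*(C\cap B'\smallsetminus B)$. Homology commutes with increasing unions, so the claim follows by transfinite induction.
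\end{proof}

\subsection{The dimension formula}

Filtration by orbit types is a standard tool \cite{Lu}; we filter by blocks instead. The coefficients used below for the lower bound are a twisted form of the modules $\mathcal B_H$ of \cite{PP2}.

\begin{theorem}\label{thm:formula}
If $X$ is a noetherian simplicial model for $\EFG$, then $\fcd G=\sup_C\cd C$.
\end{theorem}

\begin{proof}
The map \eqref{eq:face} is bijective exactly when $\sigma$ and $g\tau$ lie in the same block. Keeping only these terms of the coboundary turns $C^*_\mF(X;N)$ into
\begin{equation}\label{eq:diag}
\prod_C\Hom_{W_C}\bigl(S_*(C),N(G/G_C)\bigr),
\end{equation}
where $C$ runs over orbit representatives of blocks. The relative complex $C^*_\mF(X_{\alpha+1},X_\alpha;N)$ is the product of the factors with $h(C)=\alpha$.

Suppose that $n>\cd C$ for all $C$, and let $z\in C^n_\mF(X;N)$ be a cocycle. We construct compatible cochains $y_\alpha$ on $X_\alpha$ with $\delta y_\alpha=z|_{X_\alpha}$. At a limit ordinal take the union. Given $y_\alpha$, extend it by zero to $X_{\alpha+1}$. Then $z-\delta y_\alpha$ is a cocycle of the pair $(X_{\alpha+1},X_\alpha)$, so it equals $\delta w$ for a relative cochain $w$. Put $y_{\alpha+1}=y_\alpha+w$. Thus $z$ is a coboundary, and $\fcd G\leqslant\sup_C\cd C$.

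Conversely, fix a block $C$ and a $\Z W_C$-module $A$, and put $H=G_C$. The automorphism group of $G/H$ is $N_G(H)/H$, which contains $W_C$. Let $A'$ be the module induced from $A$ to this group. It contains $A$ as a $W_C$-summand. The module $A'$ defines a functor on orbits and their \emph{isomorphisms}, with value $A'$ at $G/H$ and value $0$ at orbits not isomorphic to $G/H$.

Every $G$-map between orbits is surjective, so a composite of such maps is bijective only if both factors are. We therefore obtain a coefficient system $N$ by sending every non-bijective map to zero. This includes any non-bijective self-maps of $G/H$. For this $N$ the complex $C^*_\mF(X;N)$ equals \eqref{eq:diag}, and so has $\Hom_{W_C}(S_*(C),A)$ as a direct summand. Hence $\fcd G\geqslant\cd C$.
\end{proof}

\begin{corollary}\label{cor:cocompact}
If $X$ is moreover cocompact, then
\[\fcd G=\max\{n\mid H^n_c(C;\Z)\neq0\text{ for some block }C\}.\]
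\end{corollary}

\begin{proof}
Here $S_*(C)$ is a finite complex of finitely generated free modules. Its cohomology in degree $\cd C$ is right exact in $A$ and commutes with direct sums, so it is non-zero for $A=\Z W_C$. The complex $\Hom_{W_C}(S_*(C),\Z W_C)$ is the complex of finitely supported cochains on $C$.
\end{proof}

\begin{remark}\label{rem:BS}
A cocompact complex with rigid stabilisers is noetherian, because an infinite ascending sequence would contain two blocks from one orbit. Some hypothesis is needed in Corollary~\ref{cor:cocompact}. In the Bass--Serre tree of $\langle a,t\mid tat^{-1}=a^2\rangle$ every block is a half-open edge, so all the groups $H^*_c(C)$ vanish, whereas $\fcd G=1$. This action has no strict fundamental domain.
\end{remark}

\section{Deformation retractions}\label{sec:spines}

We lower the dimension one step at a time. Each top-dimensional simplex is divided into \emph{rooms}, and some pieces of its faces are chosen as \emph{doors}. We arrange that the boundary map from rooms to doors is invertible, and then delete both.

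The \emph{dual graph} of a triangulated $n$-ball has the $n$-simplices as vertices and the interior $(n-1)$-simplices as edges.

\begin{lemma}\label{lem:rooms}
Let $\sigma$ be a closed $n$-simplex, $n\geqslant3$, and let $L$ be a subdivision of $\partial\sigma$. Partition the $(n-1)$-simplices of $L$ into classes $E_1,\dots,E_k$. Then $L$ extends, without being subdivided, to a subdivision of $\sigma$ with the following property. The dual graph has a spanning forest with components $R_1,\dots,R_k$, such that each $\tau\in E_i$ is a face of an $n$-simplex of $R_i$.
\end{lemma}

\begin{proof}
Shrink $\sigma$ by the factor $1/2$ towards its barycentre, and denote images by a prime. The region between $\partial\sigma$ and $\sigma'$ is divided into the convex cells $\hat\tau=\operatorname{conv}(\tau\cup\tau')$, for $\tau\in L$.

Since $n-1\geqslant2$, the PL homeomorphisms of $S^{n-1}$ act transitively on tuples of distinct points of any given length. They extend over the ball by coning. So there is a PL homeomorphism $\sigma'\to[0,k]\times[0,1]^{n-1}$ under which the barycentre of $\tau'$ has first coordinate in $(i-1,i)$ whenever $\tau\in E_i$. Let $B_i$ be the preimage of $[i-1,i]\times[0,1]^{n-1}$.

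Triangulate $\sigma'$ so that all $B_i$ and all $\tau'$ are subcomplexes. Extend over the cells $\hat\tau$, in order of increasing dimension, by coning from interior points. This does not subdivide $L$. The dual graph of a triangulated ball is connected, and $\hat\tau$ shares an $(n-1)$-simplex with $B_i$ when $\tau\in E_i$. Hence the $n$-simplices of $B_i\cup\bigcup_{\tau\in E_i}\hat\tau$ span a connected subgraph. Let $R_i$ be a spanning tree of it.
\end{proof}

The graphs in the next proof are modelled on Dunwoody's tracks \cite{Du}.

\begin{proposition}\label{prop:step}
Let $X$ be a noetherian $G$-complex of dimension $n\geqslant3$ with $\cd C<n$ for every block $C$. Then some subdivision of $X$ has a $G$-subcomplex $Z$ of dimension at most $n-1$, containing the $(n-2)$-skeleton of the subdivision, such that $H_*(X^L,Z^L)=0$ for every $L\leqslant G$.
\end{proposition}

\begin{proof}
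Let $C$ be a block. The identity of $S_n(C)$ is an $n$-cocycle with coefficients in $S_n(C)$, and hence a coboundary. So there is a $W_C$-map $\rho\colon S_{n-1}(C)\to S_n(C)$ with $\rho\partial=\mathrm{id}$. Choose it for one block in each orbit and translate. Write $\rho(t)=\sum_s\rho(t,s)s$. For $n$-simplices $r,s$ of $C$ we then have
\begin{equation}\label{eq:inverse}
\sum_{t}[r:t]\,\rho(t,s)=\begin{cases}1&\text{if }r=s,\\0&\text{if }r\neq s,\end{cases}
\end{equation}
where $t$ runs over the $(n-1)$-simplices of $C$ and $[r:t]$ is the incidence number.

Each choice below is attached to a simplex. We make it for one simplex in each $G$-orbit and translate. This is consistent, because the stabiliser of a simplex fixes the closure of its block pointwise.

\smallskip
\emph{Step 1: labels.} Let $t$ be an $(n-1)$-simplex of $C$. The sum $\sum_s|\rho(t,s)|$ is finite. Subdivide $t$, without subdividing its boundary, into at least this many $(n-1)$-simplices. For each $s$, give the label $s$ to $|\rho(t,s)|$ of them, labelling no simplex twice. Orient these like $t$ if $\rho(t,s)>0$, and oppositely otherwise.

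\smallskip
\emph{Step 2: doors.} Fix an $n$-simplex $s$ of $C$. For each $n$-simplex $r$ of $C$, consider the finitely many simplices in $\partial r$ labelled $s$. Their incidence numbers with $r$ add up to \eqref{eq:inverse}. So we can match them in pairs of opposite incidence, except that for $r=s$ one simplex $u_s$, of incidence $+1$, is left over.

Form a graph whose vertices are the simplices labelled $s$, with an edge for each pair matched at each $r$. Let $T_s$ be a spanning tree of the component containing $u_s$; it may be infinite. The vertices of the trees $T_s$ are the \emph{doors}. A simplex matched with a door is again a door, whether or not the pair is an edge of $T_s$.

\smallskip
\emph{Step 3: rooms.} Having done this in all blocks, fix an $n$-simplex $r$. Partition the $(n-1)$-simplices of its subdivided boundary as follows. Each pair $e$ that was matched at $r$ and is an edge of some $T_s$ forms a class. All remaining simplices, including $u_r$, form one more class.

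Apply Lemma~\ref{lem:rooms}. We call the resulting trees \emph{rooms}, and denote them by $R_e$ for the pairs and $R_r$ for the remaining class. We call the $(n-1)$-simplices which are edges of these trees \emph{passages}. Each simplex of $X$ has now been cut into finitely many pieces. Let $Z$ be the $(n-1)$-skeleton of this subdivision with all open doors and passages removed.

\smallskip
\emph{Step 4: homology.} Each $X^L$ is a union of blocks. By Lemma~\ref{lem:filter}, it suffices to show that $S_*(C\smallsetminus Z)$ is acyclic for every block $C$. This complex has two terms:
\begin{equation}\label{eq:two}
\Z[\text{$n$-simplices in $C$}]\longrightarrow\Z[\text{passages in $C$}]\oplus\Z[\text{doors in $C$}].
\end{equation}
Identify a room in $r$ with the sum of its $n$-simplices, oriented like $r$. Rooms are finite trees. Hence the first component of \eqref{eq:two} is onto, and its kernel has the rooms as a basis. It remains to show that the second component restricts to a bijection
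\[\partial\colon\Z[\text{rooms in $C$}]\longrightarrow\Z[\text{doors in $C$}].\]

Let $\lambda$ be the homomorphism sending each door to its label. It maps onto the free abelian group on the original $n$-simplices of $C$. For an edge $e=\{u,u'\}$ of $T_s$ we have $\partial R_e=\pm(u-u')$. Since the $T_s$ are trees, these elements form a basis of $\ker\lambda$. The doors of $C$ in $\partial R_r$ are $u_r$ and some matched pairs. The members of a pair have equal labels and opposite incidence, so $\lambda\partial R_r=r$. Thus $\partial$ takes the rooms to a basis.
\end{proof}

\begin{theorem}\label{thm:spine}
A finite-dimensional noetherian simplicial model for $\EFG$ has a spine of dimension at most $\max\{\fcd G,3\}$.
\end{theorem}

\begin{proof}
Let $X$ be such a model, of dimension $n>\max\{\fcd G,3\}$. By Theorem~\ref{thm:formula}, Proposition~\ref{prop:step} applies. For $L\in\mF$ the complex $Z^L$ is acyclic. It contains the $2$-skeleton of the subdivided $X^L$, since $n\geqslant4$, so it is also simply connected. Therefore $Z$ is a noetherian model of smaller dimension, and we can repeat the argument. A subdivision of a subcomplex extends to the whole complex by coning, so the end result is a spine of $X$.
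\end{proof}

\section{Simple complexes of groups}\label{sec:scog}

\subsection{Blocks of the standard development}

Let $G(\mQ)$ be strictly developable. Its standard development $X$ is the realisation of the poset of pairs $(gP_J,J)$, where $(gP_J,J)\leqslant(gP_T,T)$ for $J\leqslant T$. The pairs $(P_J,J)$ span a copy of $K$. This is a \emph{strict fundamental domain}: a subcomplex meeting each orbit exactly once. The simplex $J_0<\dots<J_k$ of $K$ has stabiliser $P_{J_0}$. Conversely, every simply connected $G$-complex with a strict fundamental domain is, after barycentric subdivision, the standard development of a simple complex of groups with fundamental group $G$ \cite[II.12.20]{BH}.

\begin{lemma}\label{lem:blocks}
The blocks of $X$ are the translates of the sets $\hat C=K_C\smallsetminus K_{>C}$, where $C$ is a block of $\mQ$. Each $W_{\hat C}$ is trivial, and $X$ is noetherian if and only if $G(\mQ)$ is.
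\end{lemma}

\begin{proof}
Let $\tau\subset K$ be a face of $g\sigma$, where $\sigma\subset K$, and suppose that $G_\tau=G_{g\sigma}$. Then $g^{-1}\tau\subset K$, so $g^{-1}\tau=\tau$. Hence $g\in G_{g\sigma}$, and $g\sigma=\sigma$. Thus a block that meets $K$ lies in $K$, and any element preserving it fixes it pointwise.

The set $\hat C$ consists of the simplices of $K$ whose least vertex lies in $C$. Every simplex lies in the same block of $X$ as its least vertex. If $J<T$ and $P_J=P_T$, then $J$, $T$ and the edge joining them lie in one block. Conversely, if a simplex and one of its faces have equal stabilisers, then their least vertices are comparable and have equal local groups. So the sets $\hat C$ are exactly the blocks in $K$.

Finally, $\hat C\prec\hat C'$ if and only if $C\prec C'$, and an ascending sequence of blocks that starts in $K$ stays in $K$.
\end{proof}

In the rest of this section $G(\mQ)$ is noetherian and $X$ is a model for $\EFG$.

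\subsection{Trees}

The next result extends \cite[Theorem~7.1]{PP2}, which treats thin complexes over finite posets.

\begin{proposition}\label{prop:tree}
If $\fcd G\leqslant1$, then the $1$-skeleton of $X$ contains a tree which is a spine.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:formula} with $A=\mathbb Q/\Z$, every block $C$ of $X$ has $H_k(S_*(C))=0$ for $k\geqslant2$. Fix a block $C\subseteq K$, and put $H=G_C$ and $B=(X_{h(C)})^H$. Both $B$ and $B\cup C$ are subcomplexes of $X^H$ whose complements are unions of blocks. By Lemma~\ref{lem:filter}, the homology of $X^H$ relative to either of them vanishes in degrees at least $2$. As $X^H$ is contractible, all components of $B$ and of $B\cup C$ are acyclic.

Add the vertices and edges of $C$ to $B$, and collapse each component of $B$ to a point. Choose a maximal forest in the resulting graph. Let $T_C$ consist of all vertices of $C$ and the edges of this forest. The components of $B\cup T_C$ are acyclic and correspond bijectively to those of $B\cup C$. Hence $S_*(C\smallsetminus T_C)$ is acyclic.

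The union $T$ of all translates of all $T_C$ is a $G$-subgraph containing every vertex of $X$. Since $W_C$ is trivial, $T\cap C=T_C$. By Lemma~\ref{lem:filter}, the graph $T^L$ is acyclic for each $L\in\mF$, so it is a tree. Thus $T$ is a model.
\end{proof}

\subsection{Models with a strict fundamental domain}

When $X$ has infinite dimension we use the method of Eilenberg--Ganea and Wall \cite{Wa}, carried out over the poset of blocks.

\begin{proposition}\label{prop:abstract}
If $n\geqslant\max\{\fcd G,3\}$, there is a model for $\EFG$ of dimension at most $n$ with a strict fundamental domain.
\end{proposition}

\begin{proof}
Let $\mR$ be the set of blocks of $X$ lying in $K$, with the partial order generated by $\prec$. For $C\in\mR$ let $Y_C$ be the union of the blocks $C'\geqslant C$. It is a connected subcomplex fixed by $G_C$. The chain complexes $S_*(Y_C)$ form a complex $E_*$ of free $\mR$-modules, with one generator at $C$ for each simplex of $C$. The Bredon chain complex of $X$ is induced from $E_*$ along the functor $C\mapsto G/G_C$.

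Let $M$ be an $\mR$-module. Filtering by height, the layers of $\Hom(E_*,M)$ are products of complexes $\Hom(S_*(C),M(C))$. These have no cohomology above degree $n$, by Theorem~\ref{thm:formula}. The recursion in the proof of that theorem gives $H^k(\Hom(E_*,M))=0$ for $k>n$.

Taking $M$ injective shows that $H_k(E_*)=0$ for $k>n$. Taking $M=\partial E_{n+1}$ shows that $\partial E_{n+1}$ is a summand of $E_n$. So $P=E_n/\partial E_{n+1}$ is projective. By the Eilenberg swindle there is a free module $F$ with $P\oplus F$ free. Then $E_*$ is chain homotopy equivalent to
\begin{equation}\label{eq:trunc}
0\to P\oplus F\xrightarrow{\ \partial\oplus\mathrm{id}\ }E_{n-1}\oplus F\to E_{n-2}\to\dots\to E_0\to0 .
\end{equation}

We realise this complex, starting from $X^{(n-1)}$. For each generator of $F$ at $C$, attach an $(n-1)$-sphere with stabiliser $G_C$ at a vertex of $Y_C$, together with its translates. Now consider a generator of $P\oplus F$ at $C$. Its boundary is an integral combination of boundaries of $n$-simplices of $Y_C$ and of new spheres belonging to blocks $C'\geqslant C$. The union of $Y_C^{(n-1)}$ with these spheres is connected, so the combination is represented by a map of $S^{n-1}$ into that union. Use this map to attach $G/G_C\times D^n$.

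The resulting $G$-CW-complex $X'$ has a strict fundamental domain, and its Bredon chain complex is induced from \eqref{eq:trunc}. Hence $(X')^L$ is acyclic for $L\in\mF$. It is simply connected because $n-1\geqslant2$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:blocks}, the complex $X$ is noetherian, the groups $W_{\hat C}$ are trivial, and $S_*(\hat C)$ is the chain complex of $(K_C,K_{>C})$. Part (i) follows from Theorem~\ref{thm:formula} and Corollary~\ref{cor:cocompact}.

For part (ii), note that a spine $Z$ of $X$ has the strict fundamental domain $Z\cap K$. If $d=0$ then $G\in\mF$, and a fixed vertex is a spine. If $d=1$, use Proposition~\ref{prop:tree}. If $d\geqslant2$, use Theorem~\ref{thm:spine} when $\dim K<\infty$, and Proposition~\ref{prop:abstract} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
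Restricting a coefficient system $N$ to the orbits $G/P$, $P\in\mP$, and the natural projections between them gives a $\mP$-module $N|_\mP$. Taking the simplices of $K$ as orbit representatives, we find that
\[H^*_\mF(X;N)=H^*(K;N|_\mP).\]
This proves the inequality.

Suppose that $m=\pcd K$ is finite. For $P\in\mP$ let $F_P$ be the free $\mP$-module with value $\Z$ at each $Q\leqslant P$ and value $0$ elsewhere. Every module is a quotient of a direct sum of these, and $H^m(K;-)$ is right exact. So $H^m(K;\bigoplus_iF_{P_i})\neq0$ for some collection of local groups $P_i$.

Let $N_P$ be the coefficient system $G/L\mapsto\Z[(G/P)^L]$. The structure maps of $N_P|_\mP$ are induced by inclusions of subsets of $G/P$. Hence $N_P|_\mP$ is a direct sum indexed by the cosets $gP$. The coset $P$ is fixed by $Q$ exactly when $Q\leqslant P$, so the corresponding summand is $F_P$. It follows that $H^m_\mF(X;\bigoplus_iN_{P_i})\neq0$, and $\fcd G\geqslant m$.
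\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Manifolds and directed unions}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
By Illman's theorem \cite{Il}, a smooth proper action has an equivariant triangulation. After subdivision this makes $M$ a simplicial model for $\underline EG$. Near any point the stabiliser acts linearly, so each block $C$ is open in the submanifold $M^{G_C}$. If $C\prec C'$, then $M^{G_{C'}}$ is a proper closed submanifold of the connected manifold $M^{G_C}$, and so has smaller dimension. Thus $M$ is noetherian, and Theorem~\ref{thm:spine} applies.
\end{proof}

\begin{example}
The Torelli group of a closed orientable surface of genus $g\geqslant3$ acts freely on Teichm\"uller space and has cohomological dimension $3g-5$ \cite{BBM}. So Teichm\"uller space has a Torelli-invariant spine of dimension $3g-5$.

More generally, free actions are noetherian. Hence every finite-dimensional aspherical simplicial complex whose fundamental group has cohomological dimension $d\geqslant3$ deformation retracts onto a $d$-dimensional subpolyhedron.
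\end{example}

\begin{example}\label{ex:directed}
Let $G$ be the union of a directed set $\mQ$ of proper subgroups, of cofinality $\aleph_n$ with $0\leqslant n<\infty$. The standard development is the realisation of the poset of cosets. For $L\in\mF$ the $L$-fixed cosets form a directed set, so the development is a model. A directed set of cofinality $\aleph_n$ has cohomological dimension $n+1$ \cite{Mi}. Theorem~\ref{thm:poset} therefore gives $\fcd G=n+1$. For locally finite groups and their finite subgroups, compare \cite{DKLT}.

Here the blocks are singletons, and all $K_C$ and $K_{>C}$ are contractible. So Theorem~\ref{thm:main}(i) is false without the chain condition.
\end{example}

\subsection{A poset of infinite dimension}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $G_0=(\Z/2)^4$ and let $\mP_0$ be the poset of its non-trivial proper coordinate subgroups, so that $|\mP_0|\cong S^2$. Put $G_{i+1}=(G_i\times G_i)\rtimes\langle a\rangle$, where $a$ is an involution exchanging the factors. Identify $G_i$ with $G_i\times1$. Let $\mP_{i+1}$ consist of $1\times G_i$ and of the subgroups
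\[P\times1,\qquad(P\times P)\rtimes\langle a\rangle,\qquad1\times P\qquad(P\in\mP_i).\]
Let $G=\bigcup_iG_i$ and $\mQ=\mP=\bigcup_i\mP_i$.

Let $X(i)$ be the realisation of the poset of left cosets in $G_i$ of members of $\mP_i$, ordered by inclusion. For $g\in G_i$ and $P\in\mP_i$ we have
\[(g,1)(P\times1)\ \subset\ (g,1)\bigl((P\times P)\rtimes\langle a\rangle\bigr)\ \supset\ (g,1)a(1\times P)\ \subset\ a(1\times G_i).\]
The four terms define $G_i$-equivariant order-preserving maps $X(i)\to X(i+1)$. The first is the inclusion and the last is constant. Comparable maps are homotopic, so $X(i)^L\to X(i+1)^L$ is null-homotopic, with non-empty target, for all $L\leqslant G_i$. Hence $X=\bigcup_iX(i)$ is a model for $\underline EG$. It is the standard development of a thin complex of groups over $\mQ$, with fundamental group $G$ by \cite[II.12.20]{BH}. Example~\ref{ex:directed}, applied to the chain $(G_i)$, gives $\fcd G=1$.

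By induction, $P\cap G_0\in\mP_0\cup\{1\}$ for every $P\in\mP$. So $P\mapsto P\cap G_0$ retracts the upward closed set $U=\{P\in\mP\mid P\cap G_0\neq1\}$ onto $\mP_0$. Let $M$ be the $\mP$-module which is constantly $\Z$ on $U$ and zero elsewhere. Then $H^2(K;M)=H^2(|U|;\Z)\neq0$. Thus $\pcd K>\fcd G$, and Theorem~\ref{thm:poset} forces $\pcd K=\infty$.
\end{proof}

\subsection{Spines need the chain condition}

The cell complexes in the last two proofs become $G$-complexes after subdivision.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\Gamma=\langle a,t\mid ta^4t^{-1}=a^2\rangle$ and $H=\langle a^2\rangle$. The Bass--Serre tree $T$ has a vertex $v$ with stabiliser $\langle a\rangle$, and an edge $u$ from $v$ to $tv$ with stabiliser $H$. Since $t^{-1}Ht\lneq H$, the group $H$ is properly contained in the stabiliser of $t^iv$ for every $i\geqslant0$.

Define a $2$-complex $Y$ with the same vertices as $T$ and three further orbits of cells. They are represented by the following cells, each with stabiliser $H$: an edge $e$ from $tv$ to $t^2v$, an edge $f$ from $v$ to $t^2v$, and a triangle with boundary $e\cdot te\cdot(tf)^{-1}$.

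Sliding the end of $f$ back along $e$ replaces $f$ by $u=f\cdot e^{-1}$. The attaching map of the triangle becomes homotopic to $e\cdot(tu)^{-1}$, and the $2$-cell can then be collapsed through $e$. So $Y$ is $\Gamma$-homotopy equivalent to $T$. The quotient $Y/\Gamma$ is a M\"obius band with boundary $f$. The open edge $f$ is a block, because its endpoints have larger stabilisers and the triangles containing it have stabiliser $\langle a^4\rangle$.

Let $G=\Gamma^k$ and $X=Y^k$, and let $\mF$ be generated by the stabilisers. Both $X$ and $T^k$ are models, and $H^k(X/G;\Z)\neq0$. So $\fcd G=\fgd G=k$.

Let $Z$ be a spine of $X$. Put $P=H^k$, and let $X^{>P}$ be the set of points whose stabiliser properly contains $P$. Equivariant maps do not decrease stabilisers, so $H_k(Z^P,Z^{>P})\to H_k(X^P,X^{>P})$ is an isomorphism. The open cube $f^k$ is open in $X^P$ and has its frontier in $X^{>P}$. It defines a relative class with non-zero image in $H_k(X^P,X^P\smallsetminus\{x\})$ for each of its points $x$. Hence $Z$ contains the cube.

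Therefore $Z/G$ contains the torus $\Theta=(\partial(Y/\Gamma))^k$. If $\dim Z\leqslant k$, then the restriction $H^k(X/G)\cong H^k(Z/G)\to H^k(\Theta)$ is onto. But its image has index $2^k$.
\end{proof}

\subsection{Dimension two}

We use a consequence of the Gerstenhaber--Rothaus theorem \cite{GR} due to Brady, Leary and Nucinkis \cite[Proposition~5]{BLN}. It states that a finite acyclic $2$-complex with finite non-trivial fundamental group is not a subcomplex of any contractible $2$-complex. They used it to obtain groups with no $2$-dimensional model. In our example such a model exists.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Let $L_0$ be the presentation complex of the trefoil group $\langle x,y\mid x^2=y^3\rangle$, with a flag triangulation. Let $W$ be the associated right-angled Coxeter group. The Davis complex is a model for $\underline EW$. Its strict fundamental domain is the cone on $L_0$, and $L_0$ is the set of points of this cone with non-trivial stabiliser.

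Any compact contractible polyhedron $Y\supseteq L_0$ is homotopy equivalent to the cone relative to $L_0$. Replacing each translate of the cone by a copy of $Y$ therefore gives a model $X(Y)$ with strict fundamental domain $Y$. Attaching a disc to $L_0$ along $y^{-1}x$ gives a simply connected $2$-complex $Y_0$ of Euler characteristic $1$. So $Y_0$ is contractible, and $X(Y_0)$ is a cocompact $2$-dimensional model.

Let $\phi\colon L_0\to S^1$ be a PL map of degree $3$ on $x$ and degree $2$ on $y$. It has degree $1$ on $r=x^2(y^{-1}x)^{-5}$. Let $Y_1$ be the simplicial mapping cylinder of $\phi$ with a disc $D$ attached along the loop $r$ in $L_0$. Then $Y_1$ is contractible.

Let $Z$ be a spine of $X(Y_1)$ and put $Y'=Z\cap Y_1$. Passing to quotients shows that $Y'$ is contractible and that $Y'\cap L_0$ is a deformation retract of $L_0$. If $Y'$ missed a point $p$ of the open $2$-cell of $L_0$, the trefoil group would embed in the free group $\pi_1(L_0\smallsetminus\{p\})$. The trefoil group is not free, so $L_0\subseteq Y'$. If $Y'$ missed an interior point $p$ of $D$, the essential map $L_0\to Y_1\smallsetminus\{p\}\simeq S^1$ would factor through $Y'$. So $Y'$ contains $L_0\cup D$.

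The complex $L_0\cup D$ is acyclic. Its fundamental group is
\[\langle x,y\mid x^2=y^3=(y^{-1}x)^5\rangle,\]
the binary icosahedral group of order $120$. Hence $\dim Y'\geqslant3$.
\end{proof}

\section{Final remarks and open questions}\label{sec:questions}

When $\fcd G=2$, Theorem~\ref{thm:main} does not decide whether $\fgd G$ is $2$ or $3$. Both values occur \cite{BLN}, and Theorem~\ref{thm:sharp}(iii) shows that the spines of a given model need not detect the difference. Our methods leave two further cases open.

\begin{ques}
Does Theorem~\ref{thm:spine} hold for noetherian models of infinite dimension?
\end{ques}

The proof of that theorem starts from the top dimension, and the model of Proposition~\ref{prop:abstract} is not constructed inside $X$.

\begin{ques}
If $\fcd G=1$, does every finite-dimensional noetherian model for $\EFG$ have a $1$-dimensional spine?
\end{ques}

Proposition~\ref{prop:tree} gives a positive answer when there is a strict fundamental domain. In general the forest $T_C$ would have to be invariant under $W_C$.

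\begin{thebibliography}{DKLT}

\bibitem[Ash]{Ash} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984).

\bibitem[Be]{Be} M. Bestvina, \emph{The virtual cohomological dimension of Coxeter groups}, in: Geometric group theory, Vol.~1, London Math. Soc. Lecture Note Ser. 181, 1993.

\bibitem[BBM]{BBM} M. Bestvina, K.-U. Bux and D. Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BLN]{BLN} N. Brady, I. J. Leary and B. E. A. Nucinkis, \emph{On algebraic and geometric dimensions for groups with torsion}, J. London Math. Soc. \textbf{64} (2001).

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DMP]{DMP} D. Degrijse and C. Mart\'inez-P\'erez, \emph{Dimension invariants for groups admitting a cocompact model for proper actions}, J. Reine Angew. Math. \textbf{721} (2016).

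\bibitem[DKLT]{DKLT} W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory \textbf{5} (2002).

\bibitem[Du]{Du} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985).

\bibitem[Fl]{Fl} M. Fluch, \emph{On Bredon (co-)homological dimensions of groups}, PhD thesis, arXiv:1009.4633.

\bibitem[GR]{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962).

\bibitem[Ha]{Ha} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem[Il]{Il} S. Illman, \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion}, J. Reine Angew. Math. \textbf{524} (2000).

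\bibitem[La]{La} C. Lacoste, \emph{On the difficulty of finding spines}, arXiv:1707.03181.

\bibitem[L\"u]{Lu} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem[Mi]{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973).

\bibitem[PP1]{PP1} N. Petrosyan and T. Prytu{\l}a, \emph{Bestvina complex for group actions with a strict fundamental domain}, arXiv:1712.07606.

\bibitem[PP2]{PP2} N. Petrosyan and T. Prytu{\l}a, \emph{Cohomological and geometric invariants of simple complexes of groups}, arXiv preprint, September 2020.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965).

\end{thebibliography}

\end{document}
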